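\documentclass[aps,preprint,nofootinbib,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{$\Sigma_b\to\Sigma_c^*$ weak decays without a scheme for the polarization of the diquark: all allowed Isgur-Wise functions and optimal bounds on the widths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the heavy quark limit the transitions $\Sigma_b\to\Sigma_c^{(*)}$ and $\Omega_b\to\Omega_c^{(*)}$ are governed by two Isgur-Wise functions $\xi_1$ and $\xi_2$. Light-front quark model (LFQM) results for them depend on how the polarization of the axial diquark is treated. We determine all pairs $(\xi_1,\xi_2)$ compatible with Lorentz covariance and positivity, with no assumption on the structure of the baryon. The slope of $\xi_1$ obeys $\rho^2\ge\max\{\xi_2(1),\,3-4\xi_2(1)\}\ge3/5$. This replaces the Bjorken-Xu bound $\rho^2\ge[1-2\xi_2(1)]/3$ and is optimal. Optimal bounds are also derived for the curvature, for $\xi_1$ at every recoil, and for the $\frac12\to\frac32$ semi-leptonic widths. In the LFQM we trace the two existing schemes to an omitted Wigner rotation and to a $D$-wave admixture. A pure $S$-wave diquark gives $1/2<\xi_2(1)<2/3$ for any radial wavefunction.
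\end{abstract}

\maketitle

\section{Introduction}

The light constituents of $\Sigma_Q^{(*)}$ and $\Omega_Q^{(*)}$ carry spin $j=1$. When the heavy quark changes its velocity from $v$ to $v'$, this spin has to follow it. The transition therefore involves two Isgur-Wise functions $\xi_1(\omega)$ and $\xi_2(\omega)$ of $\omega=v\cdot v'$, and heavy quark symmetry fixes only $\xi_1(1)=1$ \cite{IW}.

Ke, Hao and Li \cite{KHL} calculated $\Sigma_b\to\Sigma_c^*$ in the LFQM with an axial diquark. They attached its polarization vector either to the baryon momentum (Scheme I) or to the diquark momentum (Scheme II). Scheme I reproduces the large $N_c$ relation $\xi_2=\xi_1/(1+\omega)$ \cite{Chow}, so that $\xi_2(1)=1/2$, whereas Scheme II gives $\xi_2(1)=0.409$. The choice between the schemes and the Lorentz invariance of Scheme II were left open. Chua \cite{Chua} constructed vertex functions containing the Melosh rotation of the diquark. Sextet transitions have also been calculated with three-quark light-front wavefunctions \cite{CS,three}, in other relativistic quark models \cite{Ivanov,Ebert} and with QCD sum rules \cite{SR}. Each calculation produces particular form factors from particular inputs.

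The strongest model-independent constraints on $\xi_{1,2}$ that we know of are those of Xu \cite{Xu}, which follow from the Bjorken sum rule:
\begin{equation}\label{xu}
\tfrac23\xi_1^2+\tfrac13\left[\omega\xi_1-(\omega^2-1)\xi_2\right]^2\le1,\qquad
\rho^2\ge\tfrac13-\tfrac23\kappa .
\end{equation}
Here and below $\rho^2=-\xi_1'(1)$ and $\kappa=\xi_2(1)$. For $\kappa=1/2$ the second inequality says only $\rho^2\ge0$. More is known for lower spins. Uraltsev \cite{Uraltsev} found a spin-dependent sum rule which raises the bound on the meson slope from $1/4$ to $3/4$. Le Yaouanc, Oliver and Raynal \cite{LOR0,LOR12} showed that the sum rules express the unitarity of a representation of the Lorentz group, and described all allowed Isgur-Wise functions for $j=0$ and $j=1/2$.

In this paper we use their method to solve the case $j=1$, where two functions and two families of representations are coupled. We then maximize the decay widths over the whole allowed set. The bounds hold for any structure of the light system, and each of them is attained. For example, $\kappa=1/2$ requires $\rho^2\ge1$. As in Refs.~\cite{LOR0,LOR12}, we neglect $1/m_Q$ and hard gluon corrections throughout.

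Section II contains the general form of $\xi_{1,2}$, the bounds, and the analysis of the light-front vertex functions. Numbers are given in section III and conclusions in section IV. The rate formulas and the matrix elements of boosts are derived in the appendices.

\section{$\Sigma_b\to\Sigma_c^*$ in the heavy quark limit}

\subsection{The general form of the Isgur-Wise functions}

Up to an overall sign convention, the transition matrix element is \cite{IW,Xu,KHL}
\begin{equation}
\la\Sigma_c^*(v')|\bar c\,\Gamma b|\Sigma_b(v)\ra=\frac1{\sqrt3}\,\bar u_\alpha(v')\Gamma(\gamma_\beta+v_\beta)\gamma_5u(v)\,\bigl[-g^{\alpha\beta}\xi_1+v^\alpha v'^\beta\xi_2\bigr].
\end{equation}
The bracket is the overlap of two states of the light cloud,
\begin{equation}\label{overlap}
\la v',\varepsilon'|v,\varepsilon\ra=\varepsilon'^*_\alpha\varepsilon_\beta\bigl[-g^{\alpha\beta}\xi_1+v^\alpha v'^\beta\xi_2\bigr],\qquad v\cdot\varepsilon=v'\cdot\varepsilon'=0 .
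\end{equation}
Let the recoil be along the $z$ axis. We put $\omega=\cosh\tau$ and $s=\sinh\tau$, and denote $d/d\tau$ by a dot. The overlaps for polarization along $x$ and along $z$ are
\begin{equation}
X=\xi_1,\qquad Z=\omega\xi_1-(\omega^2-1)\xi_2 .
\end{equation}

We call a pair of real continuous functions $(X,Z)$ with $X(1)=Z(1)=1$ \emph{admissible} if Eq.~(\ref{overlap}) is a scalar product of vectors in a Hilbert space. This is our only assumption. In that case $U(\Lambda)|v,\varepsilon\ra=|\Lambda v,\Lambda\varepsilon\ra$ defines a unitary representation of the Lorentz group on the closed span of these vectors \cite{LOR0}. If $K_i$ are its boost generators and $\psi_i$ is the Cartesian triplet of states at rest, then
\begin{equation}\label{diag}
\la\psi_i|e^{-i\tau K_z}|\psi_j\ra={\rm diag}(X,X,Z)_{ij}.
\end{equation}
Conversely, a triplet obeying Eq.~(\ref{diag}) in any unitary representation gives an admissible pair.

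We need the two elementary functions
\begin{equation}\label{phif}
\varphi=\frac{\sin\nu\tau}{\nu s},\qquad
f=\frac3{s^3}\int_0^\tau(\omega-\cosh t)\cos\nu t\,dt=\frac3{s^3}\int_0^\tau\sinh t\,\frac{\sin\nu t}{\nu}\,dt .
\end{equation}
Integration gives $(1+\nu^2)s^2f=3(\omega\varphi-\cos\nu\tau)$, and they satisfy
\begin{equation}\label{ode}
\dot\varphi=-\tfrac13(1+\nu^2)sf,\qquad \frac{d}{d\tau}(s^3f)=3s^2\varphi .
\end{equation}
Two families of pairs, labelled by $\lambda$, are built from them:
\begin{align}
X_0&=f, & Z_0&=3\varphi-2\omega f, & \nu^2&=\lambda-1,\quad\lambda>0,\label{fam0}\\
X_1&=\tfrac12(3\varphi-\omega f), & Z_1&=f, & \nu^2&=\lambda,\qquad\ \ \lambda\ge0.\label{fam1}
\end{align}

\emph{A pair $(X,Z)$ is admissible if and only if}
\begin{equation}\label{rep}
(X,Z)=\int(X_0,Z_0)\,d\mu_0(\lambda)+\int(X_1,Z_1)\,d\mu_1(\lambda),
\end{equation}
\emph{where $\mu_0$ and $\mu_1$ are positive measures whose total weights add up to 1.}

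To prove this we use the Gelfand-Naimark classification \cite{Naimark}, summarized in sections 3 and 4 of Ref.~\cite{LOR0}. Every unitary representation is a direct integral of irreducible ones. A nontrivial irreducible representation contains each of the spins $j_0,j_0+1,\ldots$ exactly once. Spin 1 therefore occurs only for $j_0=0$, with $\nu$ real (principal series) or $-1<\nu^2<0$ (supplementary series), and for $j_0=1$, with $\nu$ real.

The component of $\psi_i$ in an irreducible representation is thus a multiple of the unique triplet of that representation. In Appendix B we show that the $xx$ and $zz$ elements of the boost in this triplet are Eq.~(\ref{fam0}) for $j_0=0$ and Eq.~(\ref{fam1}) for $j_0=1$. Integrating with the squared moduli of the coefficients gives Eq.~(\ref{rep}). Appendix B also realizes each pair $(X_k,Z_k)$ in the form (\ref{diag}). The direct integral of these realizations with the measures $\mu_k$ proves the converse.

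\subsection{The slope, the curvature and $\xi_2(1)$}

In terms of $\omega$, Eq.~(\ref{ode}) gives $3\varphi=3\omega f+(\omega^2-1)f'$ and $(\omega^2-1)f''+5\omega f'+(4+\nu^2)f=0$. Hence
\begin{equation}\label{hyp}
f={}_2F_1\left(2+i\nu,\,2-i\nu;\,\tfrac52;\,\tfrac{1-\omega}2\right),
\end{equation}
and with $\delta=\omega-1$,
\begin{align}
X_0&=1-\frac{3+\lambda}5\,\delta+\frac{24+11\lambda+\lambda^2}{70}\,\delta^2+\ldots,\nonumber\\
Z_0&=1-\frac{4+3\lambda}5\,\delta+\frac{36+27\lambda+5\lambda^2}{70}\,\delta^2+\ldots,\nonumber\\
X_1&=1-\frac{3+2\lambda}5\,\delta+\frac{24+18\lambda+3\lambda^2}{70}\,\delta^2+\ldots,\nonumber\\
Z_1&=1-\frac{4+\lambda}5\,\delta+\frac{36+13\lambda+\lambda^2}{70}\,\delta^2+\ldots\label{taylor}
\end{align}
By Eq.~(\ref{diag}), the even $\tau$ derivatives of $X$ and $Z$ at $\tau=0$ are, up to sign, even moments of the spectral distribution of $K_z$. They may therefore be taken under the integral in Eq.~(\ref{rep}). We suppose that the derivatives under discussion are finite.

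Define $A=\int\lambda\,d\mu_0$ and $B=\int\lambda\,d\mu_1$. Since $-X'(1)=\rho^2$ and $-Z'(1)=\rho^2+2\kappa-1$, we find
\begin{equation}\label{AB}
\rho^2=\frac{3+A+2B}5,\quad\kappa=\frac{6+2A-B}{10},\quad\text{or}\quad A=\rho^2+4\kappa-3,\quad B=2(\rho^2-\kappa).
\end{equation}
Both $A$ and $B$ are non-negative, and any such values can be produced by two point masses. The allowed region is therefore exactly
\begin{equation}\label{slope}
\rho^2\ge\max\{\kappa,\ 3-4\kappa\}.
\end{equation}
In particular $\rho^2\ge3/5$. Adding the two inequalities with weights $2/3$ and $1/3$ gives $\rho^2\ge1-\frac23\kappa$. Thus Eq.~(\ref{slope}) exceeds the bound in Eq.~(\ref{xu}) by at least $2/3$ for every $\kappa$.

There is an independent check which does not use the classification. Rotational invariance allows three tensor structures in $\la K_i\psi_j|K_k\psi_l\ra$. The two slopes and the commutator $[K_i,K_k]=-i\epsilon_{ikm}J_m$ fix their coefficients:
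\begin{equation}\label{gram}
\la K_i\psi_j|K_k\psi_l\ra=(\kappa-1)\delta_{ij}\delta_{kl}+\rho^2\delta_{ik}\delta_{jl}+\kappa\,\delta_{il}\delta_{jk}.
\end{equation}
The eigenvalues of this Gram matrix on spins $0,1,2$ are $W_0=\rho^2+4\kappa-3$, $W_1=\rho^2-\kappa$ and $W_2=\rho^2+\kappa$. Their positivity is Eq.~(\ref{slope}) again. They are the total zero-recoil strengths for exciting clouds with $j^P=0^-,1^-,2^-$. Xu's bound uses only $W_0+3W_1+5W_2\ge0$. The identity $5W_2-3W_1-2W_0=6$ is the $j=1$ form of Uraltsev's sum rule \cite{Uraltsev}.

For the curvature $\sigma^2=\xi_1''(1)$, let $p$ be the total weight of $\mu_0$. The Schwarz inequality gives
\[
\int\lambda^2d\mu_0+3\int\lambda^2d\mu_1\ge\frac{A^2}p+\frac{3B^2}{1-p}\ge(A+\sqrt3B)^2 .
\]
By Eq.~(\ref{taylor}),
\begin{equation}\label{curv}
\sigma^2\ge\frac{24+11A+18B+(A+\sqrt3B)^2}{35}\ge\frac3{28}(1+\rho^2)(1+5\rho^2).
\end{equation}
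The first bound is attained by point masses at $\lambda=A/p$ and $\lambda=B/(1-p)$ with $p=A/(A+\sqrt3B)$. The second is its minimum at fixed $A+2B=5\rho^2-3$, which is reached at $A=0$.

\subsection{Bounds at finite recoil and on the widths}

The two families meet at $\lambda=0$, where $\rho^2=\kappa=3/5$ and the pair is
\begin{equation}\label{star}
X_*=\frac{3(\omega s-\tau)}{2s^3},\qquad Z_*=\frac{3(\omega\tau-s)}{s^3}.
\end{equation}
\emph{Every admissible pair satisfies}
\begin{align}
&|\xi_1|\le X_* &&\text{for all }\omega\ge1,\label{b1}\\
&X^2+Z^2\le X_*^2+Z_*^2,\qquad|X+Z|\le X_*+Z_* &&\text{for }1\le\omega\le7/5.\label{b2}
\end{align}
The second range covers both $\Sigma_b\to\Sigma_c^*$ ($\omega_{\max}=1.371$) and $\Omega_b\to\Omega_c^*$ ($\omega_{\max}=1.322$). By Eq.~(\ref{rates}) the transverse and longitudinal rates are non-negative combinations of $X^2$, $X^2+Z^2$ and $(X+Z)^2$. It follows that
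\begin{equation}\label{ratebound}
\frac{d\Gamma_{T,L}}{d\omega}\le\left.\frac{d\Gamma_{T,L}}{d\omega}\right|_{(X_*,Z_*)}
\end{equation}
in the whole physical region. One admissible pair saturates this at all $\omega$, so the integrated bounds are optimal too.

The left sides of Eqs.~(\ref{b1}) and (\ref{b2}) are convex in $(X,Z)$. It is therefore enough to prove them for the families (\ref{fam0}) and (\ref{fam1}). From Eq.~(\ref{phif}),
\begin{equation}\label{kern}
X_1=\frac3{2s^3}\int_0^\tau(\omega\cosh t-1)\cos\nu t\,dt,\qquad Z_0=\frac3{s^3}\int_0^\tau k(t)\cos\nu t\,dt,
\end{equation}
where $k(t)=2\omega\cosh t-\omega^2-1$. The kernels of $X_1$ and of $f$ are non-negative. We have $|\cos\nu t|\le1$ for $j_0=1$ and $|\cos\nu t|\le\cosh t$ for $j_0=0$, with equality at $\lambda=0$. Hence $|X_1|\le X_*$, $|Z_1|\le Z_*$ and $|X_0|\le X_*$. This proves Eq.~(\ref{b1}), and it proves Eq.~(\ref{b2}) for $j_0=1$. For $j_0=0$ the kernel $k$ changes sign and we distinguish two cases.

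(1) Let $\lambda s^2<\pi^2/4$. Then $\nu$ is imaginary or $0\le\nu\tau<\pi/2$. In either case $g(t)=1-\cos\nu t/\cosh t$ is non-decreasing on $[0,\tau]$ and lies between 0 and 1. The function $k$ increases from $-(\omega-1)^2$ to $s^2$ and vanishes at one point $t_0$. Thus $k(t)[g(t)-g(t_0)]\ge0$, and
\[
Z_*-Z_0=\frac3{s^3}\int_0^\tau k(t)g(t)\cosh t\,dt\ge g(t_0)Z_*\ge0 .
\]
From $k\ge-(\omega-1)^2$ and $0\le\cos\nu t\le\cosh t$ we also get $Z_0\ge-3(\omega-1)/(\omega+1)\ge-1/2$. Euler's integral for Eq.~(\ref{hyp}) at $\nu=i$ and $\nu=0$ shows that $X_*$ and $Z_*$ decrease with $\omega$. Their values at $\omega=7/5$ give
\begin{equation}\label{end}
X_*>0.804,\qquad Z_*>0.746 .
\end{equation}
So $|Z_0|\le Z_*$, and Eq.~(\ref{b2}) follows.

(2) Let $\lambda s^2\ge\pi^2/4$. Equation (\ref{bessel}) gives $Z_0^2+(\pi^2/12)X_0^2\le1$. Together with $|X_0|\le1$ this implies
\[
X_0^2+Z_0^2\le2-\pi^2/12<1.18,\qquad|X_0+Z_0|\le\sqrt{1+12/\pi^2}<1.49 .
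\]
By Eq.~(\ref{end}), $X_*^2+Z_*^2>1.20$ and $X_*+Z_*>1.55$. This completes the proof.

\subsection{The relation $\xi_2=\xi_1/(1+\omega)$}

This relation holds at large $N_c$ and in Scheme I. It is equivalent to $X=Z$, and Eq.~(\ref{xu}) then gives only $|\xi_1|\le1$. \emph{For admissible pairs with $X=Z$ the optimal bound is}
\begin{equation}\label{dipole}
|\xi_1(\omega)|\le\left(\frac2{1+\omega}\right)^2,\qquad1\le\omega\le7/5 .
\end{equation}

Put $E=(1+\omega)^2/4\le1.44$. By Eq.~(\ref{ode}), $\dot Z_k+2(\omega Z_k-X_k)/s$ equals $3\dot\varphi$ for $k=0$ and vanishes for $k=1$. Since $\dot E=2E(\omega-1)/s$, this reads
\begin{equation}\label{div}
\frac d{d\tau}(EZ_k)=\frac{2E}s(X_k-Z_k)+3\delta_{k0}E\dot\varphi .
\end{equation}
We integrate from $\tau_0>0$ to $\tau$, then over the measures, and let $\tau_0\to0$. The first term on the right drops out because $X=Z$, which leaves
\[
E\xi_1-1=3\int I\,d\mu_0,\qquad I=\int_0^\tau E\dot\varphi\,d\tau'=E\varphi-1-\int_0^\tau\dot E\varphi\,d\tau' .
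\]
If $\nu$ is imaginary or $\nu\tau\le\pi$, the last form in Eq.~(\ref{phif}) gives $f\ge0$ on $[0,\tau]$. Then $\dot\varphi\le0$ and $I\le0$. Otherwise $|\varphi(\tau)|\le1/\pi$, and $|\varphi|\le1$ gives $I\le E/\pi+E-2<0$. Thus $\xi_1\le1/E$.

For the lower side we use $2X_k+Z_k=3\varphi-(2-k)(\omega-1)f$ with $\varphi\ge-1/\pi$ and $|f|\le1$. This gives $\xi_1\ge-1/\pi-4/15>-1/E$.

To attain the bound, take $\mu_0=0$ and define $\mu_1$ by $\int\cos\nu t\,d\mu_1=\sech^4(t/2)$. This is a probability measure, because $\sech$ has a positive Fourier transform. Equation (\ref{ode}) becomes
\[
\frac d{d\tau}(s^3Z)=3s\int_0^\tau\sech^4\frac t2\,dt=\frac{4(\omega-1)(\omega+2)}{\omega+1}=\frac d{d\tau}\frac{s^3}E .
\]
So $Z=1/E$, and Eq.~(\ref{div}) gives $X=Z$.

\subsection{The vertex functions of $\Sigma_Q^{(*)}$ in the LFQM}

In the quark-diquark picture the cloud is one on-shell spin-1 particle of mass $m_2$. Let $u=p_2/m_2$, $y=v\cdot u$ and $y'=v'\cdot u$. In the heavy quark limit the light-front integration measure is proportional to $dp_2^+d^2p_{2\perp}/p_2^+$ \cite{KHL}, that is, to the invariant measure $du=d^3u/u^0$. The vertex function is $\varepsilon^*(p_2,\sigma)\cdot e$, where $e(v,\varepsilon;u)$ is a four-vector orthogonal to $u$. Summing over the diquark polarization $\sigma$ gives
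\begin{equation}\label{lf}
\la v',\varepsilon'|v,\varepsilon\ra=-\int du\;e^*(v',\varepsilon';u)\cdot e(v,\varepsilon;u).
\end{equation}
This is a positive scalar product. We take a real radial function $\Phi(y)$ with $\int\Phi^2du=1$, and define
\begin{equation}
\xi_0(\omega)=\int du\,\Phi(y)\Phi(y'),\qquad\theta=\int du\,\Phi^2\,\frac{y-1}{y+1},\qquad0<\theta<1 .
\end{equation}

\emph{The $S$-wave vertex.} For $l=0$ the canonical spin of the diquark equals the spin of the cloud. The vector $e$ is then obtained from $\varepsilon$ by the pure boost $v\to u$:
\begin{equation}\label{swave}
e=\Phi(y)\left[\varepsilon-\frac{u\cdot\varepsilon}{1+y}(u+v)\right].
\end{equation}
Its projection on light-front helicity states is the Melosh rotation included at finite mass in Ref.~\cite{Chua}. For $\varepsilon=\varepsilon'=\hat x$ the integrand of Eq.~(\ref{lf}) is
\[
\Phi(y)\Phi(y')\left[1-\frac{(\omega-1)u_x^2}{(1+y)(1+y')}\right].
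\]
The bracket is an element of the Wigner rotation produced by the boosts $v\to u\to v'\to v$. This rotation acts in the plane of $\hat z$ and $u_\perp$. Its $zz$ element is therefore the same bracket with $u_x^2$ replaced by $u_\perp^2$. After averaging over the azimuth,
\begin{equation}\label{Delta}
X=\xi_0-\Delta,\qquad Z=\xi_0-2\Delta,\qquad
\Delta=\frac{\omega-1}2\int du\,\frac{\Phi(y)\Phi(y')\,u_\perp^2}{(1+y)(1+y')} .
\end{equation}
The Schwarz inequality gives $|\Delta|\le(\omega-1)\theta/3$, with equality to first order in $\omega-1$. Writing $\rho_0^2=-\xi_0'(1)$, we obtain
\begin{equation}\label{kS}
\rho^2=\rho_0^2+\frac\theta3,\qquad\xi_2(1)=\frac12+\frac\theta6,\qquad\text{so that}\quad\frac12<\xi_2(1)<\frac23 .
\end{equation}
The analogous role of the Wigner rotation in mesons was explained in Ref.~\cite{BT}.

\emph{Scheme I.} Its result is $X=Z=\xi_0$ \cite{KHL}, which is Eq.~(\ref{Delta}) with $\Delta$ omitted. The omission can violate unitarity. The Gaussian of Ref.~\cite{KHL} is $\Phi\propto\sqrt y\,e^{-x/2}$, where $x=b(y^2-1)$ and $b=m_2^2/\beta^2$. Then $\Phi^2du\propto x^{1/2}e^{-x}dx$, and
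\begin{equation}
\rho_0^2=\frac13\int du\,(y^2-1)\left(\frac{d\Phi}{dy}\right)^2=\frac34+\frac b2+\frac1{12}\int du\,\Phi^2\,\frac{y^2-1}{y^2}<\frac56+\frac b2 .
\end{equation}
Equation (\ref{slope}) demands $\rho_0^2\ge1$ in this scheme, so it is not admissible for $m_2\le\beta/\sqrt3$. The parameters used in Ref.~\cite{KHL} lie outside this range.

\emph{Scheme II.} The heavy quark limit given in Ref.~\cite{KHL} is Eq.~(\ref{lf}) with
\begin{equation}
e=a(y)\,[\varepsilon-(u\cdot\varepsilon)u],\qquad a=\Phi\sqrt{3/(2+y^2)} .
\end{equation}
In this limit Scheme II is therefore Lorentz covariant and admissible for every $\Phi$. It is, however, not an $l=0$ state. Compared with Eq.~(\ref{swave}), the polarization along $\vec u$ is enhanced by a factor $y$ over the two others. The state has an $S$-wave amplitude $(2+y)a/3$ and a $D$-wave amplitude $\sqrt2(y-1)a/3$.

By Eq.~(\ref{gram}), $\kappa=\la K_x\psi_z|K_z\psi_x\ra$. Differentiating $e$ with respect to $v$ shows that these two states are, up to a common phase, $u_x(da/dy)(\hat z+u_zu)$ and $u_z(da/dy)(\hat x+u_xu)$. Their product is
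\begin{equation}\label{kII}
\xi_2(1)=\int du\,u_x^2u_z^2\left(\frac{da}{dy}\right)^2=\frac1{15}\int du\,(y^2-1)^2\left(\frac{da}{dy}\right)^2 .
\end{equation}
For the Gaussian this becomes
\begin{equation}\label{kG}
\xi_2(1)=\frac34\int_0^\infty dx\,\frac{x^{5/2}e^{-x}}{\Gamma(7/2)}\,\frac{b+x}{3b+x}\left[1+\frac1{3b+x}-\frac1{2(b+x)}\right]^2 .
\end{equation}
It tends to $1/4$ for a heavy diquark and to $11/10$ for a massless one. The proximity of the Scheme II value to $1/2$ is thus an accident of the parameters. A value below $1/2$ reflects the $D$ wave and involves no breaking of heavy quark symmetry.

\section{Numerical Results}

From Ref.~\cite{KHL} we take $M_{\Sigma_b}=5.811$ GeV, $M_{\Sigma_c^*}=2.517$ GeV, $m_2=0.77$ GeV and $\beta=0.50$ GeV. We also use $|V_{cb}|=0.041$, $M_{\Omega_b}=6.046$ GeV and $M_{\Omega_c^*}=2.766$ GeV \cite{PDG}. Physical masses enter only the kinematics.

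The numbers below are hand evaluations of the closed formulas. For the widths we use the three-point Gauss rule with weight $\sqrt{\omega-1}$. Its nodes are $(\omega-1)/(\omega_{\max}-1)=0.1647,\,0.5499,\,0.9008$, and its normalized weights are $0.1887,\,0.4614,\,0.3499$.

\subsection{The Isgur-Wise functions}

For $b=2.37$, the two-point Gauss-Laguerre rule applied to Eq.~(\ref{kG}) gives $\xi_2(1)\simeq0.41$. This agrees with the fitted value $0.409$ of Ref.~\cite{KHL}. For the $S$ wave, $(y-1)/(y+1)$ is concave in $x$, and the mean of $x$ is $3/2$. Jensen's inequality gives $\theta<0.122$, hence $0.5<\xi_2(1)<0.521$.

The bounds have the following consequences for existing parametrizations.

(1) The quadratic fits of Ref.~\cite{KHL} have $(\rho^2,\kappa,\sigma^2)=(1.90,0.50,3.16)$ in Scheme I and $(2.08,0.409,3.68)$ in Scheme II. Both obey Eq.~(\ref{slope}), but Eq.~(\ref{curv}) requires $\sigma^2\ge3.35$ and $\sigma^2\ge3.83$. The fits can serve as interpolations, but their coefficients cannot be the derivatives of admissible functions.

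(2) The three-quark model of Ref.~\cite{Ivanov} has $0<\kappa<1/2$ and $\rho^2\ge1/3$, so it always passes Xu's slope test. Equation (\ref{slope}) excludes the whole part of its parameter space with $\rho^2\le1$.

(3) For the ansatz $\xi_1=(1+\omega)F/2$, $\xi_2=F/2$, Xu showed that $F$ must lie below the monopole $2/(1+\omega)$ \cite{Xu}. By Eq.~(\ref{dipole}) it must lie below the cube of the monopole.

\subsection{Semi-leptonic decays}

The widths are collected in Table \ref{tab}. As a check of Eq.~(\ref{rates}) and of the quadrature, the Scheme I fit $X=Z=1-1.90\delta+1.58\delta^2$ returns the published values $\Gamma_L=1.62$ and $\Gamma_T=1.65$, in units of $10^{10}\,{\rm s}^{-1}$.

For the $S$ wave we use the same fit for $\xi_0$, together with $0\le\Delta\le0.122\,(\omega-1)/3$. The rates increase with $X$ and $Z$ when both are positive, so this brackets the width. Restoring the Wigner rotation lowers the Scheme I width by at most 3\%. The parameter uncertainty of about 10\% found in Ref.~\cite{KHL} applies in addition.

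\begin{table}
\caption{Semi-leptonic widths in the heavy quark limit, in units of $10^{10}\,{\rm s}^{-1}$. Earlier model results are quoted from Ref.~\cite{KHL}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llccc}
 & & $\Gamma$ & $\Gamma_L$ & $\Gamma_T$\\\hline
$\Sigma_b\to\Sigma_c^*$ & $X=Z=1$, allowed by Eq.~(\ref{xu}) & 6.54 & 3.59 & 2.95\\
 & maximum over admissible pairs & 5.09 & 2.68 & 2.41\\
 & maximum with $\xi_2=\xi_1/(1+\omega)$ & 4.54 & 2.37 & 2.17\\
 & LFQM, $S$-wave vertex & 3.18--3.28 & 1.56--1.62 & 1.62--1.65\\
 & LFQM, Scheme I \cite{KHL} & 3.27 & 1.62 & 1.65\\
 & LFQM, Scheme II \cite{KHL} & 3.17 & 1.58 & 1.59\\
 & relativistic quark model \cite{Ebert} & 3.23 & 1.61 & 1.62\\
 & three-quark model \cite{Ivanov} & 4.56 & 2.49 & 2.07\\\hline
$\Omega_b\to\Omega_c^*$ & maximum over admissible pairs & 5.46 & 2.89 & 2.57\\
 & maximum with $\xi_2=\xi_1/(1+\omega)$ & 4.95 & 2.60 & 2.35
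\end{tabular}
\end{ruledtabular}
\end{table}

The $\Sigma_b$ has a strong width of about 5 MeV \cite{PDG}, so its branching ratio into this channel is below $10^{-11}$. The accessible process is $\Omega_b\to\Omega_c^*l\bar\nu_l$. With a lifetime of 1.64 ps \cite{PDG}, its branching ratio in the heavy quark limit is at most 9.0\%.

\subsection{The non-leptonic decay $\Sigma_b\to\Sigma_c^*\pi$}

If factorization is assumed and $m_\pi$ is neglected, this width equals $6\pi^2f_\pi^2|V_{ud}|^2a_1^2$ times the semi-leptonic $d\Gamma/dq^2$ at $q^2=0$ \cite{Bjorken}. It is therefore also maximized by Eq.~(\ref{star}). At $\omega_{\max}$ we have $X_*=0.817$ and $Z_*=0.761$. For $f_\pi=0.131$ GeV, $|V_{ud}|=0.974$ and $a_1=1$ the maximum is $0.33\times10^{10}\,{\rm s}^{-1}$. The same formula with the Scheme I fit gives $0.138\times10^{10}\,{\rm s}^{-1}$, as in Ref.~\cite{KHL}.

\section{Conclusions and discussions}

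Equation (\ref{rep}) is a necessary and sufficient condition on the Isgur-Wise functions of a baryon with a spin-1 light cloud. It yields the exact allowed region (\ref{slope}) for the slope and $\xi_2(1)$, the curvature bound (\ref{curv}), and the largest possible $\frac12\to\frac32$ rates (\ref{ratebound}). With the large $N_c$ relation between $\xi_1$ and $\xi_2$, the extremal function is the dipole (\ref{dipole}). These results strengthen the Bjorken-Xu inequalities, and covariance and positivity alone cannot strengthen them further. We do not claim that QCD realizes the extremal functions.

In the heavy quark limit the ambiguity in the diquark polarization is resolved. Scheme I is the $S$-wave result without the Wigner rotation. Scheme II is a covariant state with a $D$-wave component. The $S$-wave diquark itself leads to Eq.~(\ref{Delta}) and to $1/2<\xi_2(1)<2/3$ for every radial wavefunction. A determination of $\xi_2(1)$ from $\Omega_b\to\Omega_c^{(*)}$ data or from the lattice would thus test that picture without reference to $m_2$ or $\beta$.

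Such a comparison requires the $1/m_Q$ and radiative corrections, which we have not calculated. The finite-mass widths of Ref.~\cite{KHL} exceed the limiting ones by 5\% in Scheme II and by 23\% in Scheme I, which indicates the possible size of the former.

\appendix

\section{Semi-leptonic rates of $\Sigma_Q\to\Sigma_{Q'}^*l\bar\nu_l$}

Let $M$ and $M'$ be the baryon masses, $r=M'/M$ and $\hat q^2=q^2/M^2=1+r^2-2r\omega$. For a massless lepton \cite{Bialas},
\[
\frac{d\Gamma}{d\omega}=\frac{G_F^2|V_{cb}|^2q^2M'^2s}{96\pi^3M}\sum|H|^2 .
\]
The heavy quark amplitudes are those of $\Lambda_b\to\Lambda_c$ with unit form factor. Without spin flip they are $h_{\uparrow\uparrow}=h_V-h_A$ and $h_{\downarrow\downarrow}=h_V+h_A$, where $h_{V,A}=(M\pm M')\sqrt{2MM'(\omega\mp1)/q^2}$. The flip amplitudes obey $|h_{\uparrow\downarrow}|^2+|h_{\downarrow\uparrow}|^2=16MM'\omega$.

The cloud contributes a factor $X$ for spin projection $\pm1$ and $Z$ for projection 0. We project the initial state $\sqrt{2/3}\,|1,\downarrow\ra-\sqrt{1/3}\,|0,\uparrow\ra$ on the spin-$\frac32$ states with $S_z'=\frac32,\frac12,-\frac12$. The amplitudes are, respectively,
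\[
\sqrt{\tfrac23}\,Xh_{\uparrow\downarrow},\qquad\tfrac{\sqrt2}3\left[(X-Z)h_V+(X+Z)h_A\right],\qquad-\tfrac{\sqrt2}3\,Zh_{\downarrow\uparrow}.
\]
For the opposite initial spin the arrows are reversed and $h_A$ changes sign. Using $(\omega+1)(1-r)^2-(\omega-1)(1+r)^2=2\hat q^2$, we obtain
\begin{align}
\frac{d\Gamma_T}{d\omega}&=\frac89Ns\,\omega\hat q^2\,(3X^2+Z^2),\nonumber\\
\frac{d\Gamma_L}{d\omega}&=\frac49Ns\left[(\omega-1)(1+r)^2(X^2+Z^2)+\hat q^2(X+Z)^2\right],\label{rates}
\end{align}
with $N=G_F^2|V_{cb}|^2M^2M'^3/(24\pi^3)$.

\section{The irreducible Isgur-Wise functions}

Boost matrix elements in irreducible representations are classical objects \cite{Naimark}. We derive the ones we need in the form used in the text.

\emph{The case $j_0=0$.} In both series there is a rotationally invariant unit vector $\chi$ with $\la\chi|e^{-i\tau K_z}|\chi\ra=\varphi$ \cite{Naimark,LOR0}. Since $\|K_z\chi\|^2=-\ddot\varphi(0)=\lambda/3$, the normalized triplet is $\psi_i=\sqrt{3/\lambda}\,K_i\chi$. By Eq.~(\ref{ode}),
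\[
Z_0=-\frac3\lambda\ddot\varphi=\frac d{d\tau}(sf)=3\varphi-2\omega f .
\]
The product of $e^{-i\eta K_x}\chi$ and $e^{-i\tau K_z}e^{-i\eta'K_x}\chi$ is $\varphi$ with $\omega$ replaced by $\omega\cosh\eta\cosh\eta'-\sinh\eta\sinh\eta'$. Its mixed derivative at $\eta=\eta'=0$ gives $X_0=-(3/\lambda)\,d\varphi/d\omega=f$. The same calculation with boosts along different axes shows that the off-diagonal elements vanish.

The unit vector $e^{-i\tau K_z}\psi_z$ has the component $Z_0$ along $\psi_z$. Its component along $\chi$ has modulus $\sqrt{3/\lambda}\,|\dot\varphi|$. Since $\chi$ and $\psi_z$ are orthogonal,
\begin{equation}\label{bessel}
Z_0^2+\tfrac13\lambda s^2X_0^2\le1 .
\end{equation}

\emph{The case $j_0=1$.} The Lorentz group acts conformally on the sphere of directions $\vec n$, and this action preserves the $L^2$ norm of complex one-forms. We multiply it by the conformal factor raised to the power $i\nu$. The two eigenspaces of the Hodge star then carry the principal series representations with $j_0=1$ and labels $\pm\nu$. Their triplets are the projections of $dn_i$.

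Use the coordinates $n_z=\tanh\eta$ and $n_x+in_y=e^{i\phi}\sech\eta$. The two projections of a form $\alpha$ have components $\alpha_\eta\pm i\alpha_\phi$. These equal $\sech^2\eta$ for $dn_z$, and $-e^{i\phi}(\tanh\eta\pm1)\sech\eta$ for $d(n_x+in_y)$. The boost sends $\eta$ to $\eta'=\eta+\tau$, with conformal factor $e^{-t}=\cosh\eta/\cosh\eta'$. The $xx$ element is the average of the elements with spin projections $\pm1$. In either eigenspace, therefore,
\begin{align*}
Z_1&=\frac34\int d\eta\,e^{-i\nu t}\sech^2\eta\,\sech^2\eta',\\
X_1&=\frac38\int d\eta\,e^{-i\nu t}\sech\eta\,\sech\eta'\,(1+\tanh\eta\tanh\eta').
\end{align*}
Now change the variable to $t\in(-\tau,\tau)$. One has $\tanh\eta=(e^t-\omega)/s$ and $\tanh\eta'=(\omega-e^{-t})/s$, so that
\begin{gather*}
\sech\eta\,\sech\eta'\,d\eta=\frac{dt}s,\qquad\sech\eta\,\sech\eta'=\frac{2(\omega-\cosh t)}{s^2},\\
1+\tanh\eta\tanh\eta'=\frac{2(\omega\cosh t-1)}{s^2}.
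\end{gather*}
This gives $Z_1=f$ and the expression for $X_1$ in Eq.~(\ref{kern}).

The difference between the elements with projections $+1$ and $-1$ has opposite signs in the two eigenspaces. It cancels for the full triplet $dn_i$, which thus realizes $(X_1,Z_1)$ in the form (\ref{diag}).

\end{document}
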